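# Riesz polarization on rectifiable sets: the exact range of the asymptotic formula, and the planar constant for large exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Petrache and Saff found the leading term of the constrained and unconstrained Riesz $s$-polarization of strongly rectifiable $d$-dimensional sets in $\mathbb R^p$, for $s>d$. Anderson, Reznikov, Vlasiuk and White extended the formula to rectifiable sets whose Minkowski content equals their Hausdorff measure. We give a necessary and sufficient condition for the formula, for every $s\ge d$. The same condition characterizes the corresponding formula for minimal energy. The Minkowski hypothesis is sufficient at the endpoint $s=d$, and in positive codimension it is necessary precisely when $s>p$. For all sufficiently large $s$, we also prove the conjecture that the constant in the formula for $d=2$ is that of the hexagonal lattice.

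## 1. Introduction

Let $1\le d\le p$ be integers and let $s\ge d$. For a multiset $\omega=\{x_1,\dots,x_N\}\subset\mathbb R^p$ put
$$U^\omega(y)=\sum_i|y-x_i|^{-s},\qquad E_s(\omega)=\sum_{i\ne j}|x_i-x_j|^{-s}.$$
For a nonempty compact set $A$, the constrained polarization, unconstrained polarization and minimal energy are
$$\mathcal P_s(A,N)=\sup_{\omega\subset A}\min_AU^\omega,\qquad \mathcal P^*_s(A,N)=\sup_{\omega\subset\mathbb R^p}\min_AU^\omega,\qquad \mathcal E_s(A,N)=\inf_{\omega\subset A}E_s(\omega),$$
where $\omega$ has $N$ points.

Let $\mathcal H_d$ be Hausdorff measure, normalized to agree with Lebesgue measure on $\mathbb R^d$. Let $\beta_d$ be the volume of the unit ball of $\mathbb R^d$, and $A_t$ the open $t$-neighbourhood of $A$. The Minkowski content is $\mathcal M_d(A)=\lim_{t\to0}\mathcal H_p(A_t)/(\beta_{p-d}t^{p-d})$, when this limit exists. We call $A$ *rectifiable* if it is $(\mathcal H_d,d)$-rectifiable: $\mathcal H_d(A)<\infty$, and countably many Lipschitz images of $\mathbb R^d$ cover $\mathcal H_d$-almost all of $A$.

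Put $H=\mathcal H_d(A)$. Put $\tau(N)=N^{s/d}$ if $s>d$, and $\tau(N)=N\log N$ if $s=d$. We study the following statements as $N\to\infty$, with $1/0=\infty$.

- **(a)** $\mathcal P_s(A,N)/\tau(N)\to\sigma_{s,d}H^{-s/d}$.
- **(b)** $\mathcal P^*_s(A,N)/\tau(N)\to\sigma_{s,d}H^{-s/d}$.
- **(c)** $\mathcal E_s(A,N)/(N\tau(N))\to C_{s,d}H^{-s/d}$.

Here $\sigma_{s,d},C_{s,d}\in(0,\infty)$ are the limits for the unit $d$-cube, and $\sigma_{d,d}=C_{d,d}=\beta_d$.

### Previous results

*Sufficiency for $s>d$.* Extending [BHRS], Hardin, Petrache and Saff [HPS, Theorem 1.14] proved (a) and (b) for strongly rectifiable sets. Anderson, Reznikov, Vlasiuk and White [ARVW] proved them for all compact rectifiable sets with $\mathcal M_d(A)=H$. Under the same hypothesis, (c) is the "poppy-seed bagel theorem" [HS, BHS2].

*Necessity.* If $\mathcal M_d(A)=H$ fails, then (a), (b) and (c) fail for all $s$ beyond an unspecified threshold that may depend on $A$ [ARVW, BHS1].

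*The endpoint $s=d$.* Here (a) and (c) were known for compact subsets of $C^1$ manifolds and under related near-flatness assumptions [BB, BHRS, HS, BHS3]. Statement (c) was also known for rectifiable arcs [MMRS]. For $s=d=p$, statement (b) was claimed in [HPS] for all compact sets, but the corrigendum there restricts it to Jordan measurable sets.

*The constant.* One has $\sigma_{s,1}=2(2^s-1)\zeta(s)$ [HKS]. To my knowledge, no value of $\sigma_{s,d}$ with $s>d\ge2$ was known. It is conjectured in [BHRS], and again in [HPS], that the hexagonal lattice gives $\sigma_{s,2}$. Its optimality among lattices is proved in [BFS], and the limiting covering problem was solved by Kershner [Ke]. The recent universal optimality theorem [Op] concerns energy and is not used here.

### New results

For a compact set $E$ and $r>0$ define
$$\phi^s_r(x)=\Big(1+\frac{|x|^2}{r^2}\Big)^{-s/2},\qquad \frac1{\operatorname{cap}^s_r(E)}=\min_\mu\iint\phi_r^s(x-y)\,d\mu(x)\,d\mu(y),$$
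where $\mu$ ranges over probability measures on $E$, and $\operatorname{cap}_r^s(\emptyset)=0$. Up to constant factors, this is the capacity used by Falconer [Fa] to define dimension profiles. Put
$$v_s(r)=r^d\int_{\mathbb R^d}\phi_1^s\quad(s>d),\qquad v_d(r)=d\beta_d\,r^d\log(1/r).$$

**Theorem 1.** *Let $A\subset\mathbb R^p$ be compact and rectifiable, and let $s\ge d$. Then each of (a), (b), (c) is equivalent to*

- **(d)** $v_s(r)\operatorname{cap}_r^s(A)\to H$ *as* $r\to0$.

*If these statements hold and $H>0$, then the normalized counting measures of any asymptotically optimal sequence for either polarization problem converge weak-\* to $\mathcal H_d|_A/H$.*

Let $S(A)$ be the set of $s\ge d$ for which these statements hold.

**Theorem 2.** *Let $A\subset\mathbb R^p$ be compact and rectifiable.*

1. *If $s\in S(A)$, then $[d,s]\subset S(A)$.*
2. *If $\mathcal M_d(A)=H$, then $S(A)=[d,\infty)$. Otherwise $S(A)\subset[d,p]$.*
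3. *If $d<p$ and $t\in[d,p]$, then both $[d,t]$ and $[d,t)$ occur as $S(A)$, with $A$ the union of a $d$-cube and a countable compact set.*

In particular, the theorems of [HPS], [ARVW] and [BHS2] extend to $s=d$ with no additional hypothesis. This covers every Lipschitz image of a compact subset of $\mathbb R^d$, and it restores the statement withdrawn in [HPS].

**Theorem 3.** *There is an absolute constant $s_0$ such that, for all $s\ge s_0$,*
$$\sigma_{s,2}=\frac{3^{s/2}-1}{2}\sum_{x\in\Lambda\setminus\{0\}}|x|^{-s},$$
*where $\Lambda$ is the hexagonal lattice of covolume one.*

We do not compute $s_0$, and we do not settle the conjecture for $2<s<s_0$.

## 2. Preliminaries

In Sections 2–6, the constants $c,C>0$ depend only on $s,d,p$ unless stated otherwise. We write $\mathcal H=\mathcal H_d$ and usually drop the index $s$ from $\phi_r$, $\operatorname{cap}_r$ and $v=v(r)$. Multisets are identified with counting measures, and $|\mu|$ is the total mass of $\mu$. The symbol $o(1)$ refers to $r\to0$ with the other parameters fixed, and is uniform in the spatial variable.

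Let $\psi_r(x)=\min\{1,(r/|x|)^s\}$. Then
$$\phi_r\le\psi_r\le2^{s/2}\phi_r,\qquad \phi_r(x')\le(1+|x-x'|/r)^s\phi_r(x),\tag{2.1}$$
$$\psi_{(1+\varepsilon)r}(x')\ge\psi_r(x)\quad\text{if }|x-x'|\le\varepsilon r.\tag{2.2}$$
The kernel $\phi_r$ is a positive mixture of Gaussians, so it is positive definite. Write $\|\mu\|_r^2=\int\phi_r*\mu\,d\mu$.

Say that $\omega$ *$r$-dominates* $E$ if $U^\omega\ge r^{-s}$ on $E$. This is equivalent to $\psi_r*\omega\ge1$ on $E$. Let $n^*(E,r)$ be the least size of such a multiset, and $n(E,r)$ the least size of one contained in $E$. Inverting monotone functions gives
$$\text{(a)}\iff v(r)n(A,r)\to\kappa H,\qquad \text{(b)}\iff v(r)n^*(A,r)\to\kappa H,\tag{2.3}$$
where $\kappa=v_s(1)\sigma_{s,d}^{-d/s}$ for $s>d$, and $\kappa=1$ for $s=d$.

In an $N$-point energy minimizer $\omega$ on $E$, each point minimizes the potential of the others. Hence
$$U^{\omega\setminus\{x\}}(x)\le\mathcal P_s(E,N)\quad(x\in\omega),\qquad \mathcal E_s(E,N)\le N\mathcal P_s(E,N).\tag{2.4}$$

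**Lemma 4.** *Let $E$ be compact.*

1. *There is an equilibrium measure $\lambda\ge0$ on $E$ with $|\lambda|=\|\lambda\|_r^2=\operatorname{cap}_r(E)$ and $\phi_r*\lambda\le2^s$ on $\mathbb R^p$.*
2. *$\operatorname{cap}_r(E)=\max(2|\mu|-\|\mu\|_r^2)$ over measures $\mu\ge0$ on $E$. Capacity is monotone and finitely subadditive.*
3. *If $\nu\ge0$ and $\phi_r*\nu\ge b>0$ on $E$, then $\operatorname{cap}_r(E)\le\min\{b^{-2}\|\nu\|_r^2,\ 2^s|\nu|/b\}$.*
4. *Every finite $Z\subset E$ satisfies $|Z|^2\le\operatorname{cap}_r(E)\,(|Z|+r^sE_s(Z))$.*
5. *Some finite $Z\subset E$ $r$-dominates $E$ and satisfies $E_s(Z')\le2|Z'|r^{-s}$ for all $Z'\subset Z$. Moreover,*
$$c\operatorname{cap}_r(E)\le n^*(E,r)\le n(E,r)\le|Z|\le3\operatorname{cap}_r(E).$$

*Proof.* Let $\lambda$ be $\operatorname{cap}_r(E)$ times a minimizing probability measure. The usual first variation gives $\phi_r*\lambda=1$ on its support. If $x'$ is a point of the support nearest to $x$, then $|x'-y|\le2|x-y|$ for every $y$ in the support. This proves (1).

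For (2), optimize over scalar multiples of $\mu$. Subadditivity follows by splitting $\mu$ and dropping the cross term. For (3), integrate the hypothesis against $\lambda$, and use either Cauchy–Schwarz or (1). For (4), test the definition of capacity with the uniform measure on $Z$.

For (5), choose successively $z_m\in E$ with $\sum_{i<m}|z_m-z_i|^{-s}<r^{-s}$, for as long as possible. The energy bound holds by construction, so (4) gives $m\le3\operatorname{cap}_r(E)$. The process therefore stops, and the final set dominates $E$. The leftmost inequality follows from (3) and (2.1). ∎

**The case $H=0$ of Theorem 1.** Statements (a), (b) and (d) are equivalent by (2.3) and Lemma 4(5). By (2.4), (c) implies (a). If (d) holds, take $r=\tau(N)^{-1/s}$. Then $v(r)\asymp1/N$, so $\operatorname{cap}_r(A)=o(N)$, and Lemma 4(4) gives (c). In Sections 3–5 we therefore assume $H>0$.

### Cores

A *core* is a compact subset of an embedded $d$-dimensional $C^1$ submanifold, not necessarily connected. A finite disjoint union of cores is a core. By [Fe, 3.2.29] and inner regularity, there are cores $K^j\subset A$ with
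$$\eta_j:=\mathcal H(A\setminus K^j)\to0.$$
Fix any such sequence, taking $K^j=\emptyset$ if $H=0$. We often write $K,\eta$ for $K^j,\eta_j$.

We use two published facts about a core $K$. First, $\mathcal M_d(K)=\mathcal H(K)$ [Fe, 3.2.39]. Second, for $s>d$, statements (a), (b) and (c) hold for $K$ [HPS, ARVW, BHS2].

For each $\varepsilon>0$, the part of $K$ in any sufficiently small ball lies on an $\varepsilon$-Lipschitz graph. This has two consequences.

- **(F1)** $\sup_{x\in\mathbb R^p}\mathcal H(K\cap B(x,t))\le(1+o(1))\beta_dt^d$ as $t\to0$.
- **(F2)** There is $t_K>0$ such that, for $0<u\le t\le t_K$ and every $x$, the set $K\cap B(x,t)$ has a $u$-net of at most $C(t/u)^d$ points. The constant $C$ does not depend on $K$.

Put $\nu_K=\mathcal H|_K/v(r)$. Let $f$ be radial and nonincreasing, possibly depending on $r$, with $0\le f\le\psi_r$. Then
$$\sup_{\mathbb R^p}f*\nu_K\le\frac1{v(r)}\int_{\{x\in\mathbb R^d:\,|x|\le1\}}f\,dx+o(1).\tag{2.5}$$
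To see this, apply (F1) to the superlevel sets of $f$ that have radius at most a small fixed $t$. The remaining levels contribute at most $(r/t)^s\mathcal H(K)/v(r)=o(1)$.

## 3. A local form of the capacity condition

For $\varepsilon\in(0,1)$, put $\rho=\varepsilon r$ if $s>d$, and $\rho=r^{1-\varepsilon}$ if $s=d$. Consider the condition

- **(e)** For every $\varepsilon\in(0,1)$, $\displaystyle\lim_{j\to\infty}\limsup_{r\to0}v(r)\operatorname{cap}_r(A\setminus K^j_\rho)=0$.

We have $\operatorname{cap}_r\le\operatorname{cap}_{\varepsilon r}\le\varepsilon^{-s}\operatorname{cap}_r$. So for $s>d$, condition (e) is equivalent to
$$\lim_{j\to\infty}\limsup_{h\to0}h^d\operatorname{cap}_h(A\setminus K^j_h)=0.\tag{3.1}$$

Apply (2.5) to $\phi_r$, and to $\phi_r$ truncated at its value on $|x|=\rho$. This gives
$$\phi_r*\nu_K\le1+o(1)\ \text{ on }\mathbb R^p,\qquad \phi_r*\nu_K\le1-\theta+o(1)\ \text{ off }K_\rho.\tag{3.2}$$
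Here $\theta>0$ depends only on $\varepsilon,s,d$, and $\theta=\varepsilon$ when $s=d$.

**(d) implies (e).** Let $\lambda$ be the equilibrium measure of $A\setminus K_\rho$. Test Lemma 4(2) with $\nu_K+\theta\lambda$ and use (3.2):
$$v\operatorname{cap}_r(A)\ge\mathcal H(K)-o(1)+(\theta^2-o(1))\,v\operatorname{cap}_r(A\setminus K_\rho).$$
This proves the implication. It also shows that $\liminf v\operatorname{cap}_r(A)\ge H$ always holds.

**(e) implies (d).** Let $G$ be a compact neighbourhood of $K$ in its manifold. Then $\mathcal H(G\cap B(y,t))\sim\beta_dt^d$ as $t\to0$, uniformly in $y\in K$. It follows that
$$\phi_r*\nu_G\ge b_\varepsilon-o(1)\quad\text{on }\overline{K_\rho}.$$
For $s>d$ this holds with $b_\varepsilon=(1+\varepsilon)^{-s}$, by (2.1). For $s=d$ it holds with $b_\varepsilon=1-\varepsilon$: at a point within $\rho$ of $y\in K$, integrate over $G\setminus B(y,\rho\log(1/r))$.

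Apply Lemma 4(3), together with (3.2) for the core $G$, and then shrink $G$ to $K$. We obtain $\limsup v\operatorname{cap}_r(\overline{K_\rho})\le b_\varepsilon^{-2}H$. Subadditivity and (e) give $\limsup v\operatorname{cap}_r(A)\le b_\varepsilon^{-2}H$. Now let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1 for $s>d$

### 4.1. (e) implies (a), and (a) implies (b)

By (2.2) and Lemma 4(5),
$$n(A,(1+\varepsilon)r)\le n(K,r)+3\operatorname{cap}_r(A\setminus K_{\varepsilon r}).$$
Thus (e) gives $\limsup v\,n(A,r)\le\kappa H$. On the other hand, we always have $n(A,r)\ge n^*(A,r)\ge n^*(K,r)$, and $v\,n^*(K,r)\to\kappa(H-\eta)$. Both implications follow.

### 4.2. (b) implies (e)

The idea is that, for the purpose of dominating $K$, the charges that serve $A\setminus K_{Lr}$ can be replaced by half as many. The relative loss of potential is $O(L^{-s})$, which is small compared with $L^{-d}$.

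Fix a large $L$ and put $h=Lr$. Tile $\mathbb R^p$ by half-open cubes of side $h$, and let $\mathcal Q$ be the family of those that meet $K_{h/2}$. For small $h$,
$$\sum_{Q\in\mathcal Q}\sup_{x\in Q}\phi_h(x-y)\le C\qquad(y\in\mathbb R^p).\tag{4.1}$$
Indeed, by (F2), at most $C2^{kd}$ of these cubes lie within $2^kh$ of $y$, provided $2^kh\le t_K/2$. The more distant cubes contribute $O_K(h^{s-d})$. Also, with $b=5^{s/2}$,
$$(r/|x|)^s\le bL^{-s}\phi_h(x)\qquad(|x|\ge h/2).\tag{4.2}$$

Let $\omega$ $r$-dominate $A$, with $|\omega|=n^*(A,r)$. Let $M=M(s,d,p)\ge1$ be a constant chosen below. Call $Q\in\mathcal Q$ *heavy* if it contains more than $ML^d$ points of $\omega$. Let $\omega_b$ consist of the points that lie outside $K_{h/2}$ or in a heavy cube, and let $\omega_g$ be the rest.

By (4.1) and (4.2), if $L$ is large in terms of $M$, then
$$r^sU^{\omega_g}\le CML^{d-s}\le\tfrac12\quad\text{off }K_h.$$
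Hence $\psi_r*\omega_b\ge1/2$ on $A\setminus K_h$. By Lemma 4(3),
$$\operatorname{cap}_h(A\setminus K_h)\le\operatorname{cap}_r(A\setminus K_h)\le C|\omega_b|.\tag{4.3}$$

Put $g_Q=\sup_Q\phi_h*\omega_b$. By (4.1), $\sum_{Q\in\mathcal Q}g_Q\le C|\omega_b|$. Form $\omega'$ from $\omega_g$ by adding the following nets, supplied by (F2).

- For each heavy $Q$, add an $r$-net of $K\cap Q_{h/2}$. Each has at most $CL^d$ points, so the total is at most $C|\omega_b|/M$.
- For each $Q\in\mathcal Q$ with $g_Q>M$, add an $h(bg_Q)^{-1/s}$-net of $K\cap Q$. The total is at most $C\sum_{g_Q>M}g_Q^{d/s}\le CM^{d/s-1}|\omega_b|$.

Choose $M$ so that at most $|\omega_b|/2$ points are added.

We claim that $r^sU^{\omega'}\ge1-bML^{-s}$ on $K$. Let $y\in K$ lie in the cube $Q$. If $y$ is at distance less than $h/2$ from a heavy cube, a net of the first kind gives $r^sU^{\omega'}(y)\ge1$. Otherwise every point of $\omega_b$ is at distance at least $h/2$ from $y$. By (4.2), deleting $\omega_b$ then lowers $r^sU^\omega(y)$ by at most $bL^{-s}g_Q$. If $g_Q>M$, the nearest point of the net of the second kind restores this amount. If $g_Q\le M$, the loss is at most $bML^{-s}$. This proves the claim.

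Consequently
$$n^*\big(K,(1-bML^{-s})^{-1/s}r\big)\le n^*(A,r)-\tfrac12|\omega_b|.$$
Statement (b) for $A$ and for $K$ now gives $\limsup r^d|\omega_b|\le C(\eta_j+HL^{-s})$. By (4.3),
$$\limsup_{h\to0}h^d\operatorname{cap}_h(A\setminus K^j_h)\le C(L^d\eta_j+HL^{d-s}).$$
Letting $j\to\infty$ and then $L\to\infty$ proves (3.1).

### 4.3. (e) implies (c)

The upper bound in (c) follows from $\mathcal E_s(A,N)\le\mathcal E_s(K^j,N)$.

For the lower bound, let $\omega$ be an $N$-point minimizer on $A$. Put $r=N^{-1/d}$ and take $\varepsilon<1/4$. By the upper bound, $r^sE_s(\omega)\le BN$ for large $N$, with $B$ independent of $j$ and $\varepsilon$.

By Lemma 4(4), at most $\big((1+B)N\operatorname{cap}_r(A\setminus K_{\varepsilon r})\big)^{1/2}$ points of $\omega$ lie outside $K_{\varepsilon r}$. At most $B\varepsilon^{s/2}N$ points have a neighbour within $\sqrt\varepsilon\,r$. Discard both kinds, and move each of the remaining $N'$ points to a nearest point of $K$. Each mutual distance is multiplied by at least $1-2\sqrt\varepsilon$, so
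$$\mathcal E_s(A,N)\ge(1-2\sqrt\varepsilon)^s\,\mathcal E_s(K,N').$$
Let $N\to\infty$, then $j\to\infty$, then $\varepsilon\to0$. By (e), $N'/N\to1$ in this iterated limit, and (c) follows.

### 4.4. (c) implies (e)

We adapt the packing argument of [BHS1]. Assume $\mathcal H(K)\ge H/2$. In this subsection constants may also depend on $H$.

Put $N=\lceil r^{-d}\rceil$ and $h=Lr$, and let $\omega$ be an $N$-point minimizer on $K$. By (2.4) and statement (a) for $K$, the set $\omega$ is $cr$-separated for small $r$. By (F2), each cube of $\mathcal Q$ therefore contains at most $CL^d$ of its points. Hence (4.1) and (4.2) give $U^\omega\le CL^{d-s}r^{-s}$ off $K_h$.

Let $Z$ be the set from Lemma 4(5) for $A\setminus K_h$ at scale $h$. Suppose that $|Z|\ge\alpha N$ along a sequence $r\to0$. Adding $\lfloor\alpha N\rfloor$ points of $Z$ to $\omega$ gives
$$\mathcal E_s(A,N+\lfloor\alpha N\rfloor)\le\mathcal E_s(K,N)+C'\alpha NL^{d-s}r^{-s}.$$
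Fix $L$, independently of $j$, so that $C'L^{d-s}\le C_{s,d}H^{-s/d}$. Statement (c) for $A$ and for $K$ yields
$$1+2\alpha\le(1+\alpha)^{1+s/d}\le(H/\mathcal H(K))^{s/d}+\alpha.$$
Thus $\limsup|Z|/N\le(H/\mathcal H(K^j))^{s/d}-1$, which tends to $0$ as $j\to\infty$. Since $\operatorname{cap}_h(A\setminus K_h)\le C|Z|$, this proves (3.1). ∎

## 5. The endpoint $s=d$, and the limit distribution

### 5.1. (d) implies (c), (c) implies (a), and (a) implies (b)

Let $s=d$. By (2.5), $\psi_r*\nu_K\le1+o(1)$. If $\omega$ $r$-dominates a core $K$, integrating $\psi_r*\omega\ge1$ against $\nu_K$ gives $|\nu_K|\le(1+o(1))|\omega|$. Hence
$$\liminf_{r\to0}v(r)n^*(K,r)\ge\mathcal H(K).\tag{5.1}$$
Together with (2.4), this shows that we always have
$$\frac{\mathcal E_d(A,N)}N\le\mathcal P_d(A,N)\le\mathcal P_d^*(A,N)\le(1+o(1))\frac{\beta_d}HN\log N.$$
So (c) implies (a), and (a) implies (b).

Lemma 4(4) with $r=N^{-1/d}$ gives $\mathcal E_d(A,N)\ge N^3/\operatorname{cap}_r(A)-N^2$. Since $v(r)=\beta_d(\log N)/N$, statement (d) implies (c).

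### 5.2. (b) implies (e)

Fix $0<\delta<\varepsilon<1$. Put $t=r^{1-\delta}$, and define $a\in(0,1)$ by $(1+a)^d=1+\delta$. Let
$$k(x)=r^d(t^2+|x|^2)^{-d/2}=(r/t)^d\phi_t(x).$$
This kernel is positive definite and $k\le\phi_r$. Write $\langle\cdot,\cdot\rangle_k$ and $\|\cdot\|_k$ for its inner product and norm on measures.

Let $\omega$ $r$-dominate $A$ with $|\omega|=n^*(A,r)$, so that $v|\omega|\to H$. Let $\omega_g$ consist of the points $x\in\omega\cap K_{at}$ with $k*\omega(x)\le1+\delta$, and let $\omega_b$ be the rest.

**Step 1: $\omega_b$ is small.** Put $\tilde\psi=\min\{\psi_r,(r/(at))^d\}$, and note that $\tilde\psi\ge k$. We claim that
$$\psi_r*\omega_g+\tilde\psi*\omega_b\ge1\quad\text{on }K.$$
Let $y\in K$. If no point of $\omega_b$ is at distance less than $at$ from $y$, the left side equals $\psi_r*\omega(y)\ge1$. Otherwise, such a point $x$ lies in $K_{at}$, so $k*\omega(x)>1+\delta$. Then (2.1) gives $k*\omega(y)>1$, and the claim again holds.

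By (2.5), $\tilde\psi*\nu_K\le1-\delta+o(1)$. Integrating the claim against $\nu_K$ gives $|\nu_K|\le(1+o(1))|\omega|-\delta|\omega_b|$. Therefore
$$v|\omega_b|\le\eta/\delta+o(1).\tag{5.2}$$

**Step 2: $\omega_g$ is close to $\nu_K$.** Put $t'=t\log(1/r)$. We have
$$\psi_r(x)\le(1+o(1))k(x)\qquad(|x|\ge t').\tag{5.3}$$
By (2.5), $(\psi_r\mathbf 1_{|x|<t'})*\nu_K\le\delta+o(1)$. So integrating $\psi_r*\omega\ge1$ against $\nu_K$ yields
$$|\nu_K|\le|\omega_b|+\delta|\omega|+\langle\omega_g,\nu_K\rangle_k+o(1/v).$$
Also $\|\omega_g\|_k^2\le(1+\delta)|\omega|$ by the definition of $\omega_g$, and $\|\nu_K\|_k^2\le(1+o(1))|\nu_K|$ by (3.2). Expanding the square and using (5.2),
$$v\|\omega_g-\nu_K\|_k^2\le3\delta H+4\eta/\delta+o(1).\tag{5.4}$$

**Step 3: conclusion.** Let $\lambda$ be the equilibrium measure of $A\setminus K_\rho$ at scale $r$. By Lemma 4, $|\lambda|\le C|\omega|$, $\psi_r*\lambda\le C$ and $\|\lambda\|_k^2\le|\lambda|$.

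Since $\delta<\varepsilon$, for small $r$ the points of $\omega_g$ are at distance at least $\rho-at\ge t'$ from $A\setminus K_\rho$. Integrate $\psi_r*\omega\ge1$ against $\lambda$. By (5.3), (3.2) and Cauchy–Schwarz,
$$\begin{aligned}|\lambda|&\le C|\omega_b|+\langle\omega_g,\lambda\rangle_k+o(1/v)\\&\le C|\omega_b|+(1-\varepsilon)|\lambda|+\|\omega_g-\nu_K\|_k\,|\lambda|^{1/2}+o(1/v).\end{aligned}$$
Thus the numbers $X_j=\limsup_{r\to0}v|\lambda|\le CH$ satisfy
$$\varepsilon X_j\le C\eta_j/\delta+(3\delta H+4\eta_j/\delta)^{1/2}X_j^{1/2}.$$
It follows that $\limsup_jX_j\le3\delta H/\varepsilon^2$. The $X_j$ do not depend on $\delta$, so letting $\delta\to0$ proves (e).

### 5.3. The limit distribution

Let $s\ge d$, assume (a) and (b), and let $(\omega_N)$ be asymptotically optimal. Write $\min_AU^{\omega_N}=r_N^{-s}$. Then $Nv(r_N)\to\kappa H$.

Let $W$ be open and let $K\subset A\cap W$ be a core. The points outside $W$ contribute $O(N)=o(r_N^{-s})$ to the potential on $K$. By statement (b) for $K$ when $s>d$, and by (5.1) when $s=d$,
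$$|\omega_N\cap W|\ge n^*(K,(1+o(1))r_N)\ge(\mathcal H(K)/H-o(1))N.$$
Taking the supremum over $K$ gives $\liminf|\omega_N\cap W|/N\ge\mathcal H(A\cap W)/H$. The portmanteau theorem completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

When $H=0$, condition (e) is the same as (d). So we may use (e) for every $H$.

**Part 1.** Let $s\in S(A)$ with $s>d$. If $d<s'<s$, then $\operatorname{cap}^{s'}_h\le\operatorname{cap}^s_h$, so (3.1) passes from $s$ to $s'$.

For $s'=d$, put $a=(s-d)/2$. With $B$ the beta function, we have $v_s(1)=\frac12d\beta_dB(a,d/2)$ and
$$(r^2+|x|^2)^{-d/2}=\frac1{B(a,d/2)}\int_0^\infty u^{a-1}(r^2+u+|x|^2)^{-s/2}\,du.$$
Let $H'>H$. By (d), $1/\operatorname{cap}^s_t(A)\ge v_s(1)t^d/H'$ for all $t$ below some $t_0$. Integrate the identity against $\mu\times\mu$, for a probability measure $\mu$ on $A$, and use this bound with $t^2=r^2+u$. This gives
$$\frac{r^{-d}}{\operatorname{cap}_r^d(A)}\ge\frac{d\beta_d}{2H'}\int_0^{t_0^2/2}\frac{u^{a-1}\,du}{(r^2+u)^a}=\frac{d\beta_d}{H'}\big(\log(1/r)+O(1)\big).$$
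Hence $\limsup v_d(r)\operatorname{cap}_r^d(A)\le H$. The matching lower bound was proved in Section 3.

**Part 2.** Let $m_j(h)$ be the largest size of an $h$-separated subset of $A\setminus K^j_h$. We claim that
$$\mathcal M_d(A)=H\iff\lim_{j\to\infty}\limsup_{h\to0}h^dm_j(h)=0.\tag{6.1}$$
The open balls of radius $h/2$ about the points of such a subset are disjoint and lie in $A_{h/2}\setminus K^j_{h/2}$. Since $\mathcal M_d(K^j)=H-\eta_j$, this proves the forward implication.

Conversely, $A_t$ contains $K^j_t$, and it is covered by $K^j_{(1+\varepsilon)t}$ together with $m_j(\varepsilon t)$ balls of radius $2t$. Letting $t\to0$, then $j\to\infty$, then $\varepsilon\to0$ gives $\mathcal M_d(A)=H$. This proves (6.1).

A maximal $h$-separated subset of a set $h$-dominates it. So $\operatorname{cap}^s_h(A\setminus K_h^j)\le Cm_j(h)$. If $\mathcal M_d(A)=H$, then (3.1) therefore holds for every $s>d$, and Part 1 adds $s=d$.

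If $s>p$, every $h$-separated set $Z\subset\mathbb R^p$ has $h^sE_s(Z)\le C|Z|$. Lemma 4(4) then gives $m_j(h)\le C\operatorname{cap}^s_h(A\setminus K^j_h)$. So if $S(A)$ contains some $s>p$, then $\mathcal M_d(A)=H$.

**Part 3.** For $n=m^p$ let $\Gamma_n=\{1/m,2/m,\dots,1\}^p$. Define $x_0$ and $G_s(n)$ by the following table.

| | $s=d$ | $d<s<p$ | $s=p$ | $s>p$ |
|---|---|---|---|---|
| $x_0$ | $n^{1/d}$ | $n^{1/s}$ | $(n\log n)^{1/p}$ | $n^{1/p}$ |
| $G_s(n)$ | $\log n$ | $n^{1-d/s}$ | $n^{1-d/p}(\log n)^{-d/p}$ | $n^{1-d/p}$ |

For large $n$ and $1/n\le\ell\le1/2$, we claim that
$$\sup_{r\le\ell}v_s(r)\operatorname{cap}^s_r(\ell\Gamma_n)\asymp n\,v_s(\ell/x_0)\asymp\ell^dG_s(n).\tag{6.2}$$
The second relation is a direct computation. Summation over the grid gives $E_s(\Gamma_n)\le Cnx_0^s$. By Lemma 4(4), the capacity at $r=\ell/x_0$ is therefore at least $cn$. This is the lower bound in the first relation.

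For the upper bound put $x=\ell/r$. If $x\ge x_0$, use $\operatorname{cap}_r^s(\ell\Gamma_n)\le n$. If $1\le x\le x_0$, apply Lemma 4(3) with Lebesgue measure on $[0,\ell]^p$. It bounds the capacity by $Cx^s$, $Cx^p/\log(2x)$ or $Cx^p$, according as $s<p$, $s=p$ or $s>p$. Each bound is $O(n)$ at $x_0$. Up to a constant factor, its product with $v_s(\ell/x)$ is largest on $[1,x_0]$ at $x_0$. This proves (6.2).

Now let $n_k=2^{p2^k}$. To obtain the interval $[d,t]$, put $\ell_k^d=k^{-2}/G_t(n_k)$. To obtain $[d,t)$, put $\ell_k^d=1/G_t(n_k)$. For a large $k_0$ let
$$F=\{0\}\cup\bigcup_{k\ge k_0}\ell_k\Gamma_{n_k}.$$
Let $A$ be the union of $F$ and a disjoint closed $d$-cube, and take every $K^j$ to be that cube. Then (e) says that $v_s(r)\operatorname{cap}_r^s(F)\to0$.

The ratio $G_s(n_k)/G_t(n_k)$ decays at least geometrically if $s<t$, and grows at least geometrically if $s>t$. If $s$ is outside the desired interval, then $\ell_k^dG_s(n_k)\not\to0$, and (e) fails by (6.2).

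If $s$ is inside the desired interval, then $\sum_k\ell_k^dG_s(n_k)<\infty$. The grids with $\ell_k<r$ lie in $[0,r]^p$, whose capacity at scale $r$ is bounded. Hence
$$v_s(r)\operatorname{cap}^s_r(F)\le Cv_s(r)+\sum_{\ell_k\ge r}v_s(r)\operatorname{cap}^s_r(\ell_k\Gamma_{n_k}).$$
Each term tends to $0$ with $r$, so (6.2) and dominated convergence give (e). ∎

For $t<p$ these sets have upper box dimension at least $(1/d-1/t+1/p)^{-1}>d$. Thus the formulas can hold even when the upper Minkowski content is infinite.

## 7. Proof of Theorem 3

Notation in this section is independent of that in Sections 3–6. All constants $c,C>0$ are absolute, and $s$ is large. We combine the classical Delaunay triangle proof of the covering theorem with a resummation of long-range terms, in the spirit of Theil's crystallization theorem [Th].

Let $Z$ be the vertex set of a tiling of the plane by equilateral triangles of side $\sqrt3$, with one tile $T_0$ centred at $0$. Each tile has circumradius $1$ and area $a=3\sqrt3/4$. Apart from the three vertices of $T_0$, all points of $Z$ lie in $Z'=\{z\in Z:|z|\ge2\}$. Put
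$$u_s=U^Z(0)=3+\sum_{z\in Z'}|z|^{-s}.$$

**Proposition 5.** *There is an absolute constant $s_0$ with the following property. Let $s\ge s_0$, and let $X\subset\mathbb R^2$ be a union of $n$ distinct cosets of a lattice of covolume $V$. If $U^X\ge u_s$ everywhere, then $V\le2an$.*

**Deduction of Theorem 3.** The potential of $\Lambda$ at the centre of one of its triangles is $\sigma:=u_s(2a)^{s/2}$. The lattice $\Lambda$ and its two cosets of triangle centres together form a hexagonal lattice of covolume $1/3$. Hence $\sigma$ equals the right side in Theorem 3.

Suppose that an $N$-point multiset $\omega$ has $U^\omega\ge P$ on $[0,1]^2$. By (2.2), at the cost of an arbitrarily small decrease in $P$, we may assume that its points are distinct modulo $\mathbb Z^2$. Apply Proposition 5 to $X=t(\omega+\mathbb Z^2)$, where $t^s=P/u_s$. It gives $t^2\le2aN$, that is, $P\le\sigma N^{s/2}$. So $\sigma_{s,2}\le\sigma$.

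Baernstein [Ba] proved that, for every $\alpha>0$, the function $\sum_{x\in\Lambda}e^{-\alpha|x-y|^2}$ is minimized at the triangle centres. Integrating against $\alpha^{s/2-1}d\alpha$ gives $U^\Lambda\ge\sigma$. The $(1+o(1))t^2$ points of $\Lambda$ in $[-\sqrt t,t+\sqrt t]^2$ therefore have potential at least $\sigma-o(1)$ on $[0,t]^2$, as $t\to\infty$. Rescaling gives $\sigma_{s,2}\ge\sigma$. ∎

**Proof of Proposition 5.** Take a periodic Delaunay triangulation of $X$. Sums over triangles are taken over one period, which contains $2n$ of them. Let $|T|$, $c_T$ and $R_T$ be the area, circumcentre and circumradius of $T$. By the Delaunay property, $|x-c_T|\ge R_T$ for all $x\in X$.

For an edge $e$ put $\xi_e=\min\{|e|-\sqrt3,\,1\}$. Define
$$q_T=\sum_{e\subset T}\xi_e^2\le9,\qquad Q=\sum_Tq_T,\qquad \Sigma=\sum_T\sum_{e\subset T}\xi_e,\qquad \Delta=\sum_T(|T|-a)=V-2an.$$
We must show that $\Delta\le0$.

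**Step 1: crowded points and large triangles.** Call $x\in X$ *crowded* if another point of $X$ lies within $3/2$ of it. The segment from a point to its nearest neighbour is a Delaunay edge. So there are at most $CQ$ crowded points per period. The uncrowded points are $3/2$-separated, and hence
$$\sum_{x\text{ uncrowded},\ |x-y|\ge D}|x-y|^{-s}\le CD^{2-s}\qquad(y\in\mathbb R^2,\ D\ge2).\tag{7.1}$$

Suppose $R_T>2$. Since $U^X(c_T)\ge3$, the crowded points contribute at least $1$ to $U^X(c_T)$, by (7.1). For $y\in T$ and $x\in X$ we have $|x-c_T|\ge\max\{2,|x-y|/2\}$. Thus
$$1\le\sum_{x\text{ crowded}}\max\{2,|x-y|/2\}^{-s}\qquad(y\in T).$$
The integral of the right side over one period is at most $C2^{-s}Q$. Therefore
$$\sum_{R_T>2}|T|\le C2^{-s}Q.\tag{7.2}$$

**Step 2: single triangles.** Every triangle satisfies
$$\Big||T|-a-\tfrac12\sum_{e\subset T}\xi_e\Big|\le Cq_T+|T|\,\mathbf 1_{R_T>2}.$$
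For small $q_T$ this is Taylor's formula. Otherwise it holds because the $\xi_e$ are bounded, and so is $|T|$ when $R_T\le2$. Summing and using (7.2),
$$|\Sigma|\le2|\Delta|+CQ.\tag{7.3}$$

Call $T$ *fat* if $R_T\le2$ and $|T|\ge a/2$. A triangle that is not fat satisfies
$$q_T\ge c,\qquad |T|-a+cq_T\le|T|\,\mathbf 1_{R_T>2}.\tag{7.4}$$

Let $T$ be fat, with angles $\alpha_i$, and put $\vartheta=\sum_i(\alpha_i-\pi/3)^2$. Since $(\log\sin)''\le-1$,
$$|T|=2R_T^2\prod_i\sin\alpha_i\le aR_T^2e^{-\vartheta/2}.$$
So $R_T^2\ge1/2$ and $|T|\le aR_T^2-c\vartheta$. The sides of $T$ are $2R_T\sin\alpha_i$, so $q_T\le C(\vartheta+(R_T-1)^2)$. Hence, for a small enough $c$,
$$|T|-a+cq_T\le a(R_T^2-1)+a(R_T-1)^2=2aR_T(R_T-1).\tag{7.5}$$

**Step 3: linearization along chains of triangles.** A *flag* is a triangle whose vertices are labelled $1,2,3$. Let $\iota_i$ replace a flag by the adjacent triangle across the edge opposite vertex $i$. The two common vertices keep their labels, and the new vertex gets label $i$. Each $\iota_i$ is an involution, so it permutes the $12n$ flags of one period. This holds however irregular the triangulation is.

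Fix a flag $f_0$ on $T_0$ in the model tiling. For each $z\in Z'$, fix a word of length at most $C|z|$ in the $\iota_i$ that takes $f_0$ to a flag having $z$ as a vertex.

Now let $f$ be a flag of $X$, on a triangle $T$. Applying the same word to $f$ produces a chain of triangles starting with $T$. Let $x_z(f)\in X$ be the vertex of the last flag that carries the label of $z$. Let $q_z(f)$ be the sum of $q_{T'}$ over the triangles $T'$ of the chain. Every initial segment of the word permutes the flags, so
$$\sum_fq_z(f)\le C|z|Q.\tag{7.6}$$

For a given $f$, choose Euclidean coordinates in which $c_T=0$, vertex $1$ of $f$ lies on the ray through vertex $1$ of $f_0$, and $f$ has the orientation of $f_0$. Consecutive triangles of a chain lie on opposite sides of their common edge. So in these coordinates $x_z(f)$ is a function of the side lengths of the chain. This function depends only on $z$, and it takes the value $z$ when all sides equal $\sqrt3$.

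The function is a sum of $O(|z|)$ vectors, namely a radius of $T$ and edges of the chain. The direction of each vector is a constant plus a signed sum of angles, with boundedly many terms from each triangle. Let $\xi$ list the numbers $\xi_e$ for the three sides of each triangle of the chain, so that $\|\xi\|_1^2\le C|z|q_z(f)$.

Suppose $q_z(f)\le1/100$. Along the segment $t\xi$, $0\le t\le1$, the first two derivatives of the function are then at most $C|z|\|\xi\|_1$ and $C|z|\|\xi\|_1^2$. Therefore
$$|x_z(f)-z|\le C|z|^2q_z(f)^{1/2},\qquad |x_z(f)-z-L_z(f)|\le C|z|^2q_z(f).\tag{7.7}$$
Here $L_z(f)$ is a linear combination of the $O(|z|)$ entries of $\xi$. Its coefficients are vectors of size $O(|z|)$ that depend only on $z$.

Define $L_z(f)$ by this linear formula for every flag, whether or not $q_z(f)$ is small. By the permutation property, each entry of $\xi$ sums over all $f$ to exactly $2\Sigma$. Hence
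$$\Big|\sum_fL_z(f)\Big|\le C|z|^2|\Sigma|,\qquad |L_z(f)|\le C|z|^2\min\{1,q_z(f)^{1/2}\}.$$

Put
$$\ell(f)=-s\sum_{z\in Z'}\frac{z\cdot L_z(f)}{|z|^{s+2}},\qquad \mu(f)=\sum_{x\text{ crowded}}(1+|x-c_T|)^{-3}+\sum_{z\in Z'}\frac{q_z(f)}{|z|^4}.$$
We will use repeatedly that, for each fixed $B$,
$$\sum_{z\in Z'}s^2|z|^B(|z|-\tfrac1{10})^{-s}\to0\qquad(s\to\infty).\tag{7.8}$$
The preceding bounds give
$$|\ell(f)|\le C\min\{1,\mu(f)^{1/2}\},\qquad \Big|\sum_f\ell(f)\Big|\le C|\Sigma|,\qquad \sum_{f\text{ on fat }T}\mu(f)\le CQ.\tag{7.9}$$
The last inequality uses (7.6), the count of crowded points, and the following fact. Fat triangles have disjoint interiors and area at least $a/2$, and they lie within $2$ of their circumcentres. So for any $x$, the sum of $(1+|x-c_T|)^{-3}$ over all fat triangles of the plane is at most $C$.

**Step 4: the circumradius.** We claim that every flag $f$ on a fat triangle $T$ satisfies
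$$R_T\le1+\frac{\ell(f)}{3s}+\frac Cs\mu(f).\tag{7.10}$$
Write $\mu=\mu(f)$, $\ell=\ell(f)$ and $x_z=x_z(f)$, and use the coordinates of Step 3. Let $\delta>0$ be a small absolute constant.

*Case $\mu<\delta$.* Put $D=\mu^{-1/10}$, with $D=\infty$ if $\mu=0$. For $z\in Z'$ with $|z|\le D$, we have $q_z(f)\le|z|^4\mu\le\mu^{3/5}$. So (7.7) applies, and
$$|x_z-z|\le C\mu^{1/10}\le\tfrac1{10}.$$
Also $q_T\le16\mu$. The vertices of $T$ are therefore within $1/10$ of those of $T_0$, and we denote them by $x_z$, $|z|=1$.

Since $(1+D)^{-3}>\mu$ when $\mu>0$, no crowded point lies within $D$ of the origin. Let $x\in X$ with $|x|\le D-1$. It is within $1$ of some $z\in Z$ with $|z|\le D$, and hence within $1.1$ of $x_z\in X$. As $x$ is not crowded, $x=x_z$.

The points with $|x|>D-1$ contribute at most $C\mu$ to $U^X(0)$. This follows from (7.1) for the uncrowded points, and from the definition of $\mu$ for the crowded ones. Therefore
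$$u_s\le3R_T^{-s}+\sum_{z\in Z',\ |z|\le D}|x_z|^{-s}+C\mu.$$

By Taylor's formula and (7.7), each term of this sum satisfies
$$|x_z|^{-s}\le|z|^{-s}-s\frac{z\cdot L_z(f)}{|z|^{s+2}}+Cs^2|z|^8(|z|-\tfrac1{10})^{-s}\mu.$$
By (7.8), the errors sum to at most $C\mu$. The terms of $\ell$ with $|z|>D$ have total absolute value at most $CD^{-10}\sum_{Z'}s|z|^{11-s}\le C\mu$. We conclude that
$$R_T^{-s}\ge1-w,\qquad w=\tfrac13\ell+C\mu.$$
By (7.9), $|w|\le C\mu^{1/2}\le1/2$. Hence $R_T\le(1-w)^{-1/s}\le1+w/s+Cw^2/s$, which gives (7.10). None of the constants in this case depends on $\delta$, and we now fix $\delta$.

*Case $\mu\ge\delta$.* We have $|x|\ge R_T$ for all $x\in X$, and $2^{-1/2}\le R_T\le2$. So
$$R_T^s\le R_T^sU^X(0)\le\sum_{x\in X}(R_T/|x|)^3\le C(1+\mu).$$
Since $R_T\le2$, taking logarithms gives $R_T-1\le C(1+\mu)/s$. As $|\ell|\le C$ and $1\le\mu/\delta$, inequality (7.10) follows with a larger constant.

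**Step 5: summation.** For a flag on a fat triangle, let $b=\min\{1,\ \ell/(3s)+C\mu/s\}$, with $C$ as in (7.10). Then $R_T\le1+b$, and $b^2\le C\mu/s$ by (7.9). The function $R(R-1)$ increases for $R\ge1/2$, so (7.5) gives
$$|T|-a+cq_T\le2a(b+b^2)\le\frac{2a}{3s}\ell(f)+\frac Cs\mu(f).$$
For a flag on any other triangle, (7.4) and $|\ell(f)|\le C$ give
$$|T|-a+cq_T\le\frac{2a}{3s}\ell(f)+\frac Csq_T+|T|\,\mathbf 1_{R_T>2}.$$
Sum over all flags and divide by $6$. By (7.9), (7.2) and then (7.3),
$$\Delta+cQ\le\frac Cs(|\Sigma|+Q)\le\frac{C'}s(|\Delta|+Q).$$
Once $C'/s<\min\{1,c\}$, this is incompatible with $\Delta>0$. ∎
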